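\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Energetically stable period-doubled and period-multiplied density waves in spin-orbit-coupled Bose-Einstein condensates in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-orbit coupling has been found numerically to remove the dynamical instability of period-doubled density waves in an optical lattice, within a finite window of interaction strength. We prove that, in the same Gross-Pitaevskii equation with spin-independent contact interactions, it supports period-doubled waves that are local minima of the energy. They have neither Landau nor dynamical instability at any perturbation wave number, and they are nonlinearly stable. The result holds in all sufficiently deep lattices with an interaction strength proportional to the depth, and it gives stable waves of arbitrarily long period at the same chemical potential. The mechanism is a separate breaking of the spin-flip symmetry in each lattice well.
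\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) in an optical lattice (OL) can lose its superfluidity in two ways~\cite{Morsch,WuNiu}. It is dynamically unstable if a Bogoliubov frequency is complex. It is energetically, or Landau, unstable if some small perturbation lowers its energy, in which case dissipation can destroy it even when all frequencies are real. Both instabilities have been observed~\cite{DeSarlo}. Energetic stability is the stronger property, since it implies dynamical stability.

Interactions also allow period-doubled density waves (PDDWs), which repeat only after two lattice sites. Machholm \textit{et al.} found them in a single-component BEC~\cite{Machholm}. In their discrete model the PDDWs are dynamically stable in a range of nonzero quasimomenta, but are energetically unstable. Yang \textit{et al.} found both instabilities in the continuum~\cite{Yang}. Dipolar interactions can provide dynamical stability~\cite{Maluckov}. In BECs with Raman-induced spin-orbit coupling (SOC)~\cite{Lin,Hamner}, stripes commensurate with the OL can be ground states when the interspin and intraspin interactions differ~\cite{Martone,Yamamoto}.

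The closest earlier work is that of Wang and Zhang~\cite{WZ}, who showed that no such engineering of the interactions is needed for dynamical stability. With SOC and spin-independent repulsion, they found numerically that PDDWs at zero quasimomentum break the spin-flip parity symmetry and then have a real Bogoliubov spectrum in a finite window of interaction strength. They did not address energetic stability or longer periods. To our knowledge, no energetically stable PDDW has been reported for spin-independent contact interactions in a sinusoidal lattice.

Here we prove that the equation of Ref.~\cite{WZ} has such states. In a deep OL with strong repulsion, the condensate in each well can break the spin-flip symmetry on its own, so that every well carries an Ising variable. We show that each antiperiodic sequence of these variables gives a strict local minimum of the energy at zero quasimomentum. The alternating sequence is a PDDW. Other sequences multiply the period of the total density by any prescribed integer. The interaction strength can be arbitrarily large, and the allowed SOC strengths include the experimental value $\gamma=1.95$ used in Ref.~\cite{WZ}.

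Several ingredients are borrowed. Stable patterns in weakly connected regions go back to Matano~\cite{Matano} and to the anticontinuum limit~\cite{MacKay}, and magnetic walls trapped in constrictions to Bruno~\cite{Bruno}. Multidomain states of a harmonically trapped SOC condensate were computed in Ref.~\cite{Zezyulin}. We factor out the density as in Ref.~\cite{LM}, and our single-well uniqueness argument adapts Refs.~\cite{SS,Ignat}.

Section~\ref{model} sets up the model. Section~\ref{well} establishes the symmetry breaking in one well. Section~\ref{stab} states and proves the stability theorem, and Sec.~\ref{concl} concludes.

\section{Model}
\label{model}

We use the dimensionless Gross-Pitaevskii equation of Ref.~\cite{WZ},
\begin{equation}
i\partial_t\Psi=H_{\rm SOC}\Psi+g(\Psi^\dagger\Psi)\Psi,\qquad
H_{\rm SOC}=-\tfrac12\partial_x^2-i\gamma\sigma_z\partial_x+\tfrac{\Omega}{2}\sigma_x+V_0\sin^2x ,
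\label{GP}
\end{equation}
with $\gamma,\Omega,g>0$. It is invariant under translation by $\pi$ and under the spin flip $\Psi(x,t)\to\sigma_x\Psi^*(x,-t)$. Stationary states $\Psi=e^{-i\mu t}u(x)$ are critical points of the conserved functional
\begin{equation}
G[u]=\int\Big[u^\dagger(H_{\rm SOC}-\mu)u+\tfrac g2|u|^4\Big]dx .
\end{equation}
We prescribe $\mu$. The value of $g$ is then fixed by normalizing the mean of $|u|^2$ to one.

A perturbation $Ue^{i(qx-\omega t)}+V^*e^{-i(qx-\omega^*t)}$ of a periodic $u$ obeys the Bogoliubov-de Gennes (BdG) equation $\mathcal H_{\rm BdG}(q)\varphi=\omega\varphi$, with $\varphi=(U,V)^T$. Let $\tau_z={\rm diag}(1,1,-1,-1)$. Then $\mathcal N=\int\varphi^\dagger\tau_z\varphi\,dx$ is the Bogoliubov norm, and $\tau_z\mathcal H_{\rm BdG}(q)$ is the Hessian of $G$. The state is energetically stable if this Hessian is nonnegative for every real $q$~\cite{WuNiu}.

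We fix $0<r<\pi/2$, set
\begin{equation}
\mu=V_0\sin^2r-\tfrac12(\gamma^2+\Omega),
\label{mu}
\end{equation}
and take $V_0$ large. The Thomas-Fermi profile is $\rho_0(x)=\max(\sin^2r-\sin^2x,0)$, so $r$ is the radius of the cloud in each well.

To include the tunneling tails, let $\eta\ge0$ minimize $\int[\eta'^2/V_0+(\eta^2+\sin^2x-\sin^2r)^2]dx$ among $\pi$-periodic functions, and put $\rho=\eta^2$. By symmetric rearrangement we may take $\eta$ even and nonincreasing on $[0,\pi/2]$. It solves
\begin{equation}
\eta''=2V_0(\eta^2+\sin^2x-\sin^2r)\eta ,
\label{eta}
\end{equation}
and $\eta''(0)\le0$ gives $\rho\le\sin^2r$. Smooth approximations of $\sqrt{\rho_0}$, used as trial functions, show that $\rho\to\rho_0$ in $L^2$ as $V_0\to\infty$. Monotonicity and the upper bound make the convergence uniform. In particular $\eta\not\equiv0$, so $\eta>0$.

Fix a small $d>0$. On $[r+d/2,\pi/2]$ we have $\eta''\ge k^2\eta$ with $k\propto\sqrt{V_0}$, and $\eta'(\pi/2)=0$. Hence $\eta(x)/\cosh[k(\pi/2-x)]$ is nonincreasing there, and $\rho(x+d/2)\le4e^{-kd}\rho(x)$. For large $V_0$ it follows that
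\begin{equation}
V_0\,\rho(\tfrac\pi2-d)\le1,\qquad
\frac{\rho(\frac\pi2-\frac d2)}{\rho(\frac\pi2-d)}=o(1),\qquad
\int_x^{\pi/2}\!\rho\le3d\,\rho(x)\quad(r-d\le x\le\tfrac\pi2).
\label{tails}
\end{equation}

Write $u=\sqrt{V_0/g}\,\eta\,v$ and $v=e^{-i\gamma x\sigma_z}w$. By Eq.~(\ref{eta}), $G=(V_0/2g)F+{\rm const}$, where
\begin{equation}
F=\int\Big[\rho|w'|^2+\Omega\rho\,w^\dagger(1+\bm h\cdot\bm\sigma)w+V_0\rho^2(1-|w|^2)^2\Big]dx,\qquad
\bm h=(\cos\kappa x,-\sin\kappa x,0),
\label{F}
\end{equation}
and $\kappa=2\gamma$. All three terms are nonnegative. When discussing one well, we place the origin of this rotating frame at its center. Critical points satisfy
\begin{equation}
(\rho w')'=\rho\big[\Omega(1+\bm h\cdot\bm\sigma)-2V_0\rho(1-|w|^2)\big]w .
\label{EL}
\end{equation}

Where $w\ne0$, put $w=fz$ with $f=|w|$, and define the unit spin $\bm m=z^\dagger\bm\sigma z$ and the scaled density $n=\rho f^2$. Then
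\begin{equation}
|w'|^2=f'^2+\tfrac14f^2|\bm m'|^2+f^2({\rm Im}\,z^\dagger z')^2 .
\end{equation}
The mass current $\rho\,{\rm Im}\,w^\dagger w'$ of a solution is constant, and it will vanish for our states. In that case the spin current $\bm J=-2\rho\,{\rm Im}(w^\dagger\bm\sigma w')$ equals $n\,\bm m\times\bm m'$, and Eq.~(\ref{EL}) gives
\begin{align}
\bm J'&=2\Omega\rho\,(w^\dagger\bm\sigma w)\times\bm h,\qquad
(n\bm m')'=n(2\Omega\bm h-\lambda\bm m),\qquad \lambda=|\bm m'|^2+2\Omega\,\bm h\cdot\bm m,
\label{spin}\\
(\rho f')'&=\rho\big[\tfrac14|\bm m'|^2+\Omega(1+\bm h\cdot\bm m)-2V_0\rho(1-f^2)\big]f .
\label{amp}
\end{align}

\section{Spontaneous symmetry breaking in a single well}
\label{well}

As $V_0\to\infty$, the last term of Eq.~(\ref{F}) forces $f\to1$ inside each cloud. The spin texture of one well is then governed by
\begin{equation}
E[\bm m]=\av{|\bm m'|^2+4\Omega\,\bm h\cdot\bm m},\qquad |\bm m|=1,
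\end{equation}
where $\av{\cdot}$ is the normalized average over $(-r,r)$ with weight $\rho_0$. For a critical point we define $\LL=-\rho_0^{-1}\partial_x\rho_0\partial_x-\lambda$, with $\lambda$ as in Eq.~(\ref{spin}). Its quadratic form is $\av{\zeta\LL\zeta}=\av{\zeta'^2-\lambda\zeta^2}$, with free ends.

\begin{lemma}
$E$ has a minimizer $\bm m^*$ with $m^*_z\ge0$, and the only other possible minimizer is its image under $m_z\to-m_z$. The components $m^*_x,m^*_z$ are even and $m^*_y$ is odd. Moreover $\LL\ge0$, and
\begin{equation}
|\bm m^{*\prime}(x)|\le2\Omega\,\ell(|x|),\qquad \ell(x)=\frac1{\rho_0(x)}\int_x^r\rho_0\le r-x .
\label{Lip}
\end{equation}
Either $m_z^*\equiv0$, or $m_z^*>0$ on $[-r,r]$. In the second case $\av{\bm Y\cdot\LL\bm Y}>0$ for every nonzero field $\bm Y\perp\bm m^*$ with $\av{|\bm Y'|^2+|\bm Y|^2}<\infty$.
\end{lemma}

\begin{proof}
A minimizer $\bm m$ exists by the direct method, and replacing $m_z$ by $|m_z|$ does not change $E$. Varying by local rotations gives $(\rho_0\bm m\times\bm m')'=2\Omega\rho_0\bm m\times\bm h$, with $\rho_0\bm m\times\bm m'=0$ at $\pm r$. This proves Eq.~(\ref{Lip}) and $\LL\bm m=-2\Omega\bm h$.

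In particular $\LL m_z=0$. If $m_z\ge0$ vanishes at an interior point, its derivative vanishes too, so $m_z\equiv0$. If it vanishes at an end, the same follows from $m_z'=\rho_0^{-1}\int_x^r\rho_0\lambda m_z$ and Gronwall's inequality. When $m_z\equiv0$, the second variation in the $z$ direction gives $\LL\ge0$. When $m_z>0$,
\begin{equation}
\av{\zeta\LL\zeta}=\av{m_z^2[(\zeta/m_z)']^2}\ge0 .
\label{gs}
\end{equation}

For any other unit field $\bm m+\bm\Delta$ we have $2\bm m\cdot\bm\Delta=-|\bm\Delta|^2$, and hence $E[\bm m+\bm\Delta]-E[\bm m]=\av{\bm\Delta\cdot\LL\bm\Delta}$. A second minimizer therefore has $\bm\Delta=\zeta\bm e$, where $\bm e$ is a constant vector and $\zeta$ is a nodeless zero mode of $\LL$. The unit constraint gives $\bm m\cdot\bm e\propto\zeta$. Applying $\LL$ yields $\bm h\cdot\bm e\equiv0$, so $\bm e$ is along $z$. This proves the uniqueness statement. The parities follow because $E$ is invariant under $x\to-x$, $m_y\to-m_y$.

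Finally, if $\av{\bm Y\cdot\LL\bm Y}=0$, Eq.~(\ref{gs}) gives $\bm Y=m_z\bm e$ with $\bm m\cdot\bm e\equiv0$. Again $\bm e$ is along $z$, and $m_z>0$ forces $\bm e=0$.
\end{proof}

Two numbers describe the spin at the edge of the cloud:
\begin{equation}
b_1=\bm h(\pi/2)\cdot\bm m^*(r),\qquad b_3=m_z^*(r).
\end{equation}
We call $(\gamma,\Omega,r)$ \emph{admissible} if $b_3>0$ and $b_1\neq0$. The first condition says that the well breaks the spin-flip symmetry. The second will ensure that oppositely polarized wells keep a nonzero Josephson coupling. Without SOC, $\bm m^*=(-1,0,0)$ and the first condition fails.

\begin{proposition}
The admissible set is open. It contains points with $\gamma=1.95$. It also contains points with any prescribed $\gamma\ge2$ such that $\cos\pi\gamma\ne0$, and for these $\gamma$ the polarization $m_z^*$ can be made uniformly as close to $1$ as desired.
\end{proposition}

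\begin{proof}
By Eq.~(\ref{Lip}), uniqueness and the Arzel\`a-Ascoli theorem, $\bm m^*$ depends continuously on the parameters. This gives openness. Below, $c=\av{\cos\kappa x}$.

\emph{The case $\gamma\ge2$.} Direct integration gives
\begin{equation}
\int_0^r\rho_0\cos\kappa x\,dx=\frac{2\cos2r\sin\kappa r-\kappa\sin2r\cos\kappa r}{\kappa(\kappa^2-4)} .
\end{equation}
This is positive for small $r$ and nonpositive at $r=\pi/\gamma$, so $c(r)$ has a first zero $r_0\le\pi/2$. Let $\bm P$ solve $-(\rho_0\bm P')'=\rho_0(\bm h-\av{\bm h})$ with $\rho_0\bm P'=0$ at $\pm r$ and $\bm P(0)=0$, and put $\chi=\av{P_x'^2}>0$. Completing the square,
\begin{equation}
\frac{E[\bm m]}{4\Omega^2}+\av{|\bm P'|^2}=\Big\langle\Big|\frac{\bm m'}{2\Omega}+\bm P'\Big|^2\Big\rangle+\frac c\Omega\av{m_x}.
\label{square}
\end{equation}
Fix $\xi\in(0,1)$. For small $\Omega$, the intermediate value theorem gives $r\in(r_0/2,r_0)$ with $c=2\Omega\chi\xi$.

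For the minimizer, $\bm m^*=\bm m^*(0)+O(\Omega)$, $m_y^*(0)=0$ and $\bm m^*\cdot\bm m^{*\prime}=0$. Projecting the vector in the square on $\bm m^*$ bounds the right side of Eq.~(\ref{square}) below by $\chi[m_x^*(0)^2+2\xi m_x^*(0)]+O(\Omega)$. As a trial field, take $\bm e=(-\xi,0,\sqrt{1-\xi^2})$ and normalize $\bm e-2\Omega[\bm P-(\bm P\cdot\bm e)\bm e]$. It gives the value $-\chi\xi^2+O(\Omega)$. Therefore $[m_x^*(0)+\xi]^2=O(\Omega)$, and $\bm m^*\to\bm e$ as $\Omega\to0$. Thus $b_3\to\sqrt{1-\xi^2}$ and $b_1\to-\xi\cos\pi\gamma\neq0$.

\emph{The case $\gamma=1.95$.} Suppose that $m_z^*\equiv0$. Then $m_x^*=\epsilon\cos\phi$ with $\epsilon=\pm1$ and $|\phi|\le2\Omega T$, where $T(x)=\int_0^{|x|}\ell$. Test $\LL\ge0$ on $Wm_x^*$, using $\LL m_x^*=-2\Omega\cos\kappa x$ and $1-\cos\phi\le\phi^2/2$. For every smooth $W$,
\begin{equation}
0\le\av{W'^2}-2\Omega\epsilon\av{W^2\cos\kappa x}+4\Omega^3\av{W^2T^2}.
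\label{test}
\end{equation}
Choose $W=1+\epsilon\Omega p/12$ with $p=2\cos2x+\cos4x-1$, so that $|p|\le5/2$. The right side is continuous in $r$ up to $r=\pi/2$, and we evaluate it there. At that point $\rho_0=\cos^2x$, $2T=(\pi/2-|x|)|\tan x|$, and
\begin{equation}
\av{p'^2}=24,\qquad\av{p^2}=\frac52,\qquad\av{4T^2}=\frac{\pi^2}{12}-\frac12<0.3225,\qquad
\av{\cos kx}=\frac{8\sin(\pi k/2)}{\pi k(4-k^2)} .
\end{equation}
For $\kappa=3.9$ the last formula gives $0<c<0.0092$ and $\av{p\cos\kappa x}>1.025$. At $\Omega=1/5$, the right side of Eq.~(\ref{test}) divided by $\Omega$ is therefore at most
\begin{equation}
0.0184+\frac15\Big(\frac16-\frac{1.025}{3}\Big)+\frac1{25}\Big[\frac5{144}+0.3225\Big(\frac{25}{24}\Big)^2\Big]<-0.001
\end{equation}
for either sign $\epsilon$. This is a contradiction. Hence $m_z^*>0$ at $\Omega=1/5$ for $r$ slightly below $\pi/2$, where also $c>0$.

Now decrease $\Omega$ at such an $r$. Comparison with the constant field $(-1,0,0)$ shows that $m_x^*(0)\to-1$ as $\Omega\to0$. By continuity, some $\Omega\le1/5$ has $0<m_z^*(0)\le1/2$. Equation~(\ref{Lip}) then gives $|b_1|\ge\frac{\sqrt3}2|\cos1.95\pi|-\pi^2/20>0$.
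\end{proof}

\section{Stabilizing PDDWs and longer periods}
\label{stab}

We assign a polarization sign $s_j=\pm1$ to the well at $x=j\pi$. By the parities in the Lemma, the two edge spins facing the barrier between wells $j$ and $j+1$ are $(b_1,b_2,s_jb_3)$ and $(b_1,-b_2,s_{j+1}b_3)$. Here the first axis is along $\bm h$ at the barrier top, and $b_2$ is the remaining component of $\bm m^*(r)$. The angle $\alpha_j$ between the two spins obeys
\begin{equation}
\cos\frac{\alpha_j}2=\begin{cases}\sqrt{b_1^2+b_3^2},& s_j=s_{j+1},\\ |b_1|,& s_j\ne s_{j+1}.\end{cases}
\label{alpha}
\end{equation}
For admissible parameters, $\alpha_j\le\bar\alpha\equiv2\arccos|b_1|<\pi$.

\begin{theorem}
Let $(\gamma,\Omega,r)$ be admissible. There is a depth $V_*$ with the following property. For every $V_0\ge V_*$, every integer $S\ge1$ and every sign sequence with $s_{j+S}=-s_j$, Eq.~(\ref{GP}) has a stationary solution with chemical potential (\ref{mu}) and
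\begin{equation}
u(x+S\pi)=\sigma_xu^*(x),
\label{twist}
\end{equation}
so that $u(x+2S\pi)=u(x)$. It satisfies the following.

(i) As $V_0\to\infty$, uniformly in the sequence, in $j$ and in $|x|\le\pi/2$,
\begin{equation}
\frac g{V_0}|u_{1,2}(j\pi+x)|^2\to\rho_0(x)\frac{1\pm s_jm_z^*(x)}2,\qquad
\frac{g\,|u(j\pi+\frac\pi2)|^2}{V_0\,\rho(\frac\pi2)}\to\frac{1+\cos(\alpha_j/2)}2 .
\label{profile}
\end{equation}

(ii) The Hessian $\tau_z\mathcal H_{\rm BdG}(q)$ is positive definite for $0<|q|\le1/(2S)$. At $q=0$ it is nonnegative, and its only zero mode is the global phase. All BdG frequencies are real. For some $c_0>0$, every mode with $q\neq0$ has $\omega/\mathcal N>0$ and $|\omega|\ge c_0|q|$.

(iii) On any ring whose length is a multiple of $2S\pi$, $u$ is a strict local minimizer of $G$ up to a global phase, and it is orbitally stable in $H^1$.
\end{theorem}

The normalization gives $g=V_0[(\sin2r-2r\cos2r)/2\pi+o(1)]$, so the stable states extend to arbitrarily large $g$.

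For $S=1$, $u$ is a $2\pi$-periodic PDDW at zero quasimomentum, the class of solutions considered in Ref.~\cite{WZ}. Each component alternates between large and small populations on neighboring sites, with a ratio that the Proposition allows to be arbitrarily large. The two components alternate oppositely, and their sum has period $\pi$.

The total density is modulated as well if $S\ge2$ plus signs alternate with $S$ minus signs. By Eqs.~(\ref{alpha}) and (\ref{profile}), the total density at every $S$th barrier top is lower than at the others, by a factor that can approach $1/2$. Its shortest lattice period is therefore $S\pi$. The sequence $++--$ doubles the period of the total density.

We now prove the theorem. The constants $C$ and those in $O(\cdot)$ do not depend on $d$, $V_0$, the sequence or the well. Each estimate holds once $V_0$ exceeds a threshold that depends on $d$ but not on the sequence or the well.

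\subsection{Construction}

Minimize $F$ over $S$ cells among $H^1$ fields that satisfy $v(x+S\pi)=\sigma_xv^*(x)$ and
\begin{equation}
s_j\,(v^\dagger\sigma_zv)(j\pi)\ge0\quad\text{for all }j .
\label{constraint}
\end{equation}
A minimizer exists because $\rho>0$. It has $|v|\le1$, since otherwise replacing $v$ by $v/\max(1,|v|)$ would lower $F$.

Let $F_*$ be the minimum of $\int_{-r}^r\rho_0[\frac14|\bm m'|^2+\Omega(1+\bm h\cdot\bm m)]dx$. In one cell $|x|\le\pi/2$, replace $w$ by a unit spinor with ${\rm Im}\,z^\dagger z'=0$ and spin $(m_x^*,m_y^*,s_jm_z^*)$. Continue it as a constant up to $|x|=\pi/2-d$, and interpolate linearly to the old values at $\pm\pi/2$. By Eq.~(\ref{tails}), this trial field costs $F_*+o(1)$. Hence every cell of the minimizer has energy at most $F_*+o(1)$.

Consider any sequence of cells with $V_0\to\infty$. The fields $w$ are bounded in $H^1_{\rm loc}(-r,r)$, and the last term of Eq.~(\ref{F}) forces every limit to have $|w|=1$. By lower semicontinuity, the spin of the limit minimizes $E$. The Lemma and Eq.~(\ref{constraint}) identify it. Thus, locally uniformly in $(-r,r)$,
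\begin{equation}
f\to1,\qquad \bm m\to(m_x^*,m_y^*,s_jm_z^*).
\label{conv}
\end{equation}

Since $m_z^*(0)>0$, all inequalities (\ref{constraint}) are strict for large $V_0$. The minimizer therefore solves Eq.~(\ref{EL}) on the whole line. Its mass current is constant and changes sign under Eq.~(\ref{twist}), so it vanishes. Equation~(\ref{spin}) gives $|\bm J'|\le2\Omega\rho$, so $\bm m'$ also converges locally uniformly. The first limit in Eq.~(\ref{profile}) follows from Eq.~(\ref{conv}) and $|w|\le1$.

\subsection{The condensate inside a barrier}

Consider the barrier at $\pi/2$ and write $\alpha$ for its angle. We call $[\pi/2-d,\pi/2+d]$ the neck and $[r-d,\pi/2-d]$ the left shoulder. The right shoulder is treated in the same way.

\emph{Neck.} Define $K^{-1}=\int_{\rm neck}dx/\rho$ and the coordinate $t=K\int_{\pi/2-d}^xdx/\rho\in[0,1]$. Then $x_t=\rho/K$. Monotonicity of $\rho$ gives $\min(t,1-t)\,x_t\le d$, and Eq.~(\ref{tails}) gives $K=o(\rho(\pi/2-d))$.

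In the neck, Eq.~(\ref{EL}) implies $|w_{tt}|\le Cx_t^2$, so $\int_0^1\min(t,1-t)|w_{tt}|\,dt\le Cd^2$. If $w_L$ and $w_R$ are the values at the two ends, then
\begin{equation}
w=(1-t)w_L+tw_R+O(d^2),\qquad \rho w'\big|_{\pi/2}=K[w_R-w_L+O(d^2)].
\label{line}
\end{equation}
Hence $J_b\equiv|\bm J(\pi/2)|\le6K$. Integrating Eqs.~(\ref{spin}) and (\ref{EL}) from the barrier top and using Eq.~(\ref{tails}), we obtain
\begin{equation}
|\bm J(x)|\le J_b+Cd\,\rho(x)\quad(r-d\le x\le\tfrac\pi2),\qquad |w'(\tfrac\pi2-d)|\le Cd .
\label{Jbound}
\end{equation}

\emph{Shoulder.} Here $K\le d\rho$, so $|\bm m'|\le Cd$ wherever $f\ge1/2$. At those points Eq.~(\ref{amp}) gives $(\rho f')'\le C\rho$. We claim that $f'\ge-Cd$ wherever $f\ge3/4$.

Let $f(x_1)\ge3/4$ and $f'(x_1)=-M$. To the right of $x_1$, as long as $f\ge1/2$,
\begin{equation}
\rho f'\le-(M-C_1d)\,\rho(x_1)
\end{equation}
with a constant $C_1$. We may assume $M>C_1d$. If $f$ stays above $1/2$ up to $\pi/2-d$, then Eq.~(\ref{Jbound}) gives $M\le Cd$. Otherwise $f$ decreases to $1/2$ at some $x_2$, and $\int_{x_1}^{x_2}\rho f'^2\ge(M-C_1d)\rho(x_1)/4$.

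In that case, replace $w$ on $[x_1,\pi/2-d]$ by $\max(f,f(x_1))\,z(x_1)$, and interpolate linearly in $t$ to the old value at $\pi/2$. On the shoulder this saves at least $\int_{x_1}^{x_2}\rho f'^2$ in the first term of $F$ and does not increase the last term. All remaining costs are at most $8K+C\int_{x_1}^{\pi/2}\rho\le Cd\rho(x_1)$. Minimality again gives $M\le Cd$, which proves the claim.

Since $f(r-d)\to1$, we conclude that $f=1-O(d)$ and $|\bm m'|=O(d)$ on the shoulder. So $w_L$ and $w_R$ carry the two edge spins up to $O(d)$, and $|w_L^\dagger w_R|=\cos(\alpha/2)+O(d)$.

\emph{Relative phase.} On $d\le t\le1-d$ we have $x_t\le1$, so $\int\rho\,dx\le2dK$ over this interval. Let $w_a$ and $w_b$ be the values at its ends. Within one period, multiply $w$ by $e^{-i\beta/2}$ to the left of the interval and by $e^{i\beta/2}$ to its right, and interpolate linearly in $t$ between them. This preserves Eqs.~(\ref{twist}) and (\ref{constraint}). Minimality gives $|w_b-w_a|^2\le|e^{i\beta}w_b-w_a|^2+O(d)$ for every $\beta$.

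It follows that ${\rm Re}\,w_L^\dagger w_R=\cos(\alpha/2)+O(d)$. In the neck, Eq.~(\ref{line}) then yields
\begin{equation}
f^2=f_\alpha^2+O(d),\qquad f_\alpha^2\equiv(1-t)^2+t^2+2t(1-t)\cos\tfrac\alpha2\ge\tfrac12 .
\end{equation}
Setting $t=1/2$ and letting $d\to0$ proves the second limit in Eq.~(\ref{profile}). We also see that $u$ has no zeros and that $\rho/3\le n\le\rho$.

Finally, $|\bm J|=2\rho|w_1w_2'-w_2w_1'|$, so Eq.~(\ref{line}) gives $J_b=2K[\sin(\alpha/2)+O(d)]$. We use $\sin(\alpha/2)\int_0^{1/2}dt/f_\alpha^2=\alpha/4$. The shoulder contributes only $o(1)$ to the next integral, so
\begin{equation}
\Theta\equiv J_b\int_{r-d}^{\pi/2}\frac{dx}n=\frac\alpha2+O(d).
\label{Theta}
\end{equation}

\subsection{Positivity of the second variation}

Because $w\ne0$, a general perturbation is described by $f\to f(1+a)$, $\bm m\to(\bm m+\bm Y)/|\bm m+\bm Y|$ with $\bm Y\perp\bm m$, and a phase change $\theta$. The second-order change $Q$ of $F$ has four parts.

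By Eq.~(\ref{amp}), the terms quadratic in $a$ give $\int n(a'^2+4V_0na^2)$. The spin terms give $\frac14\int n(|\bm Y'|^2-\lambda|\bm Y|^2)$. By Eq.~(\ref{spin}), the mixed terms give
\begin{equation}
\int an(\bm m'\cdot\bm Y'+2\Omega\bm h\cdot\bm Y)=\int a\,(n\,\bm m'\cdot\bm Y)'=-\int na'\,\bm m'\cdot\bm Y .
\end{equation}
Since the current vanishes, the phase contributes $\int n\vartheta^2$, where $\vartheta$ is the first-order change of ${\rm Im}\,z^\dagger z'$. It satisfies $|\vartheta-\theta'|\le|\bm m'||\bm Y|/2$.

Let $\nabla\bm Y=\bm Y'+(\bm m'\cdot\bm Y)\bm m$ be the tangential derivative, so that $|\bm Y'|^2=|\nabla\bm Y|^2+(\bm m'\cdot\bm Y)^2$. Adding the four parts,
\begin{align}
4Q&=\sum_jQ_j+4\int n\vartheta^2,\qquad Q_j=R_j-\int_{{\rm cell}\,j}n(\lambda+1)|\bm Y|^2,
\label{Q}\\
R_j&=\int_{{\rm cell}\,j}n\Big[(2a'-\bm m'\cdot\bm Y)^2+16V_0na^2+|\nabla\bm Y|^2+|\bm Y|^2\Big].
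\end{align}
We show that there is $c_1>0$ such that, for large $V_0$,
\begin{equation}
Q_j\ge c_1R_j
\label{coercive}
\end{equation}
in every cell, with \emph{no} boundary condition on $a$ or $\bm Y$. This is why one threshold $V_*$ serves all periods and all $q$.

First consider the outer interval $I=[r-d,\pi/2]$. Write $|\bm Y|=y_0+y$ with $y_0=|\bm Y(r-d)|$, and note that $|y'|\le|\nabla\bm Y|$. By Eq.~(\ref{Jbound}),
\begin{equation}
\lambda+1\le(1+d)J_b^2/n^2+C\quad\text{on }I .
\end{equation}
Since $y(r-d)=0$, Wirtinger's inequality with one free end, in the variable $\int dx/n$, gives
\begin{equation}
\int_I\frac{J_b^2}ny^2\le\Big(\frac{2\Theta}\pi\Big)^2\int_Iny'^2 .
\end{equation}
Integration by parts and Eq.~(\ref{tails}) give $\int_I\rho y^2\le6d\int_I\rho|yy'|$, and hence $\int_Iny^2\le Cd^2\int_Iny'^2$.

For the constant part, $\int_I(J_b^2/n+n)\le CK+Cd\rho(r-d)\le Cd^2$. Also $y_0^2\le C\ln(1/d)R_j$ by the Cauchy-Schwarz inequality, because $\int_0^{r-d}dx/n\le C\ln(1/d)$. We combine these bounds with $|\bm Y|^2\le(1+d)y^2+(1+1/d)y_0^2$ and Eq.~(\ref{Theta}):
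\begin{equation}
\int_In(\lambda+1)|\bm Y|^2\le\nu\int_In|\nabla\bm Y|^2+Cd\ln(1/d)\,R_j,\qquad \nu=(\bar\alpha/\pi)^2<1 .
\label{outer}
\end{equation}
The same estimate holds on the left side of the cell.

Suppose now that Eq.~(\ref{coercive}) fails. Then there are cells and perturbations with $V_0\to\infty$, $R_j=1$ and $\limsup Q_j\le0$. Along a subsequence, $s_j$ is constant, say $+1$, and $\bm Y$ converges weakly in $H^1_{\rm loc}(-r,r)$ and locally uniformly. The limit $\bm Y_\infty$ is orthogonal to $\bm m^*$ and has finite weighted norm. The term $16V_0n^2a^2$ forces $a\to0$ in $L^2_{\rm loc}$, and therefore $a'\rightharpoonup0$.

If $\bm Y_\infty=0$, Eq.~(\ref{outer}) gives $\liminf Q_j\ge1-\nu-Cd\ln(1/d)$, which is positive for small $d$. If $\bm Y_\infty\ne0$, Eq.~(\ref{outer}) and lower semicontinuity give
\begin{equation}
\liminf Q_j\ge\int_{-r+d}^{r-d}\rho_0\Big[(\bm m^{*\prime}\cdot\bm Y_\infty)^2+|\nabla\bm Y_\infty|^2-\lambda|\bm Y_\infty|^2\Big]dx-Cd\ln(1/d).
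\end{equation}
As $d\to0$, the right side tends to a positive multiple of $\av{\bm Y_\infty\cdot\LL\bm Y_\infty}$, which is positive by the Lemma. Both cases are contradictory, so Eq.~(\ref{coercive}) holds.

\subsection{Bogoliubov spectrum and nonlinear stability}

Fix $V_0\ge V_*$ and a sign sequence. Then $n$ is bounded below, and Eqs.~(\ref{Q}) and (\ref{coercive}) give
\begin{equation}
Q\ge c_2\big(\|a\|_{H^1}^2+\|\bm Y\|_{H^1}^2+\|\theta'\|^2\big),\qquad c_2>0 .
\label{final}
\end{equation}
A BdG vector with quasimomentum $q$ corresponds to complex Bloch functions $a,\bm Y,\theta$ of period $2S\pi$ in the laboratory frame. Up to a positive factor, $\int\varphi^\dagger\tau_z\mathcal H_{\rm BdG}\varphi\,dx$ is the Hermitian extension of $Q$. Boundary terms cancel by periodicity, so Eq.~(\ref{final}) applies. Since $\|\theta'\|\ge|q|\,\|\theta\|$ for $|q|\le1/(2S)$, the Hessian has the positivity stated in (ii).

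For an eigenmode, $\omega\mathcal N$ is a positive multiple of $Q$. If $Q>0$, then $\omega$ is real and has the sign of $\mathcal N$. If $Q=0$, the mode is the global phase and $\omega=0$. Furthermore, $|\mathcal N|$ is bounded by a constant times $\|a\|\|\theta\|+\|\bm Y\|^2$, and hence by a constant times $Q/|q|$. This gives $|\omega|\ge c_0|q|$ and completes (ii).

On a ring, let $\delta=\min_\beta\|\Psi-e^{i\beta}u\|_{H^1}$. Equation~(\ref{final}) and Taylor's formula give $c_3\delta^2\le G[\Psi]-G[u]\le c_4\delta^2$ for small $\delta$, with $c_3,c_4>0$. Equation~(\ref{GP}) is globally well posed in $H^1$ and conserves $G$. Thus $\delta(t)\le\sqrt{c_4/c_3}\,\delta(0)$ for all times if $\delta(0)$ is small. This proves (iii) and the theorem. \qed

No fine tuning is involved. The phase mode does not satisfy Eq.~(\ref{twist}), so the Hessian is positive definite in that symmetry class. The implicit function theorem then continues each state under small changes of the parameters, and the strict positivity in Eq.~(\ref{coercive}) persists. Positivity also makes the atom number strictly increasing in $\mu$, so $g$ can replace $\mu$ as a parameter. Each state is therefore stable on an open set of $(\gamma,\Omega,V_0,g)$.

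\section{Conclusion}
\label{concl}

We have proved that SOC and spin-independent contact repulsion suffice to make PDDWs energetically, dynamically and nonlinearly stable. The same lattice and chemical potential support stable waves of arbitrarily long period. Each well breaks the spin-flip symmetry, and the walls between oppositely polarized wells are pinned at the barriers. The resulting states carry no current and no net polarization, in contrast to the dynamically stable PDDWs of Ref.~\cite{WZ}.

The theorem has three limitations. It does not estimate $V_*$, and it does not cover the branch computed at $V_0=2$ in Ref.~\cite{WZ}. The period multiplication is of order one in each spin component, but in the total density it has order-one relative size only inside the barriers, where the density is small. Finally, the result concerns the one-dimensional mean-field equation, whose validity in a deep lattice requires many atoms per well.

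\end{document}
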